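\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{unthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\a{{\mathfrak a}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\k{{\mathfrak k}}
\def\l{{\mathfrak l}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\s{{\mathfrak s}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\cD{{\mathcal D}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\sA{{\mathsf A}}
\def\sB{{\mathsf B}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\inn}{int}
\numberwithin{equation}{section}

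\begin{document}
\title{A convexity theorem for spherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorems of Kostant and van den Ban say that the Iwasawa projection of a coset $gH$ is convex if $H$ is a symmetric subgroup of a reductive group $G$. We prove a convexity theorem for real spherical subgroups. Under a condition on rank one subgroups, the projection is convex for all $g$ sufficiently deep in the compression cone. In general it is not a polyhedron. For $G$ complex simple of rank at least eight we determine the connected reductive spherical subgroups for which convexity holds for every $g$. There are exactly three series of exceptions.
\end{abstract}
\maketitle

\section{Introduction}

Let $G=KAN$ be an Iwasawa decomposition of a real reductive group, and define $\mu:G\to\a$ by $g\in K\exp(\mu(g))N$. By Kostant's nonlinear convexity theorem \cite{Ko}, $\mu(\exp(X)K)$ is the convex hull of the Weyl group orbit of $X\in\a$. Van den Ban \cite{V} replaced $K$ by a symmetric subgroup.

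\begin{unthm}(Van den Ban)
Let $H$ be the identity component of the fixed group of an involution $\tau$, and let the Iwasawa decomposition be adapted to $\tau$. There is a polyhedral cone $\Gamma$ such that $\mu(\exp(X)H)=\conv(W_{K\cap H}.X)+\Gamma$ for all $X\in\a^{-\tau}$. In particular, $\mu(gH)$ is convex for every $g\in G$.
\end{unthm}

Both theorems have been explained by moment maps. For Kostant's theorem see \cite{LR,KO}. For van den Ban's theorem this was begun in \cite{FO} and completed by Otto \cite{O}, who restricted a proper moment map to a non-Lagrangian submanifold. In \cite{BB} the theorem was extended to all minimal parabolic subgroups containing $A$. Each of these arguments depends on the involution.

Much of the theory of symmetric spaces has since been extended to \emph{real spherical} spaces $G/H$, where $H$ is only required to have an open orbit on $G/P$, with $P=MAN$ (see \cite{KKSS,KS}). To our knowledge the convexity theorem has not. Two new phenomena occur already for $GL_n(\C)/GL_{n-1}(\C)$, see Remark \ref{example}. For $n\ge3$ the sets $\mu(gH)$ are convex but have curved boundary, so they are not images of proper moment maps. For $n=2$ they are never convex.

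The second phenomenon can be excluded in rank one. Assume that $HP$ is open and put $\a_H=\mu(H\cap P)$. For a simple root $\alpha$ let $P_\alpha\supset P$ be the corresponding parabolic subgroup and $\alpha^\vee$ the coroot. Consider the condition
\[ (R)\qquad \mu(H\cap P_\alpha)\subseteq \a_H+\R\alpha^\vee\quad\text{for every simple root }\alpha. \]
It holds for all symmetric spaces, and for all reductive spherical subgroups of complex simple groups of rank at least eight. In Section \ref{main} we attach to $H$ a finite set $\Sigma$ of sums of positive roots and the cone $\cV=\{X\in\a:\sigma(X)\le0\ \forall\sigma\in\Sigma\}$. For a suitable base point this is the compression cone of $G/H$. Our main result is the following.

\begin{unthm}
Let $G/H$ be a quasi-affine real spherical space with $H$ connected, satisfying (R). For each compact $\Omega\subseteq G$ there is a number $R$ such that $\mu(x\exp(X)H)$ is closed and convex whenever $x\in\Omega$ and $\sigma(X)\le -R$ for all $\sigma\in\Sigma$.
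\end{unthm}

We also show that a formula of van den Ban's type holds on all of $\cV$, up to an error $O(\sum_\sigma e^{\sigma(X)})$. The restriction on $X$ in the theorem cannot be removed. For complex simple groups of large rank we decide exactly when it is needed.

\begin{unthm}
Let $G$ be a complex simple group of rank at least eight and $H$ a connected reductive subgroup with $HP$ open. Then $\mu(gH)$ is convex for all $g\in G$ if and only if $G/H$ is not locally isomorphic to one of
\[ SL_{2n+1}/Sp_{2n},\qquad SL_{2n+1}/(\C^*\!\cdot Sp_{2n}),\qquad SO_{2n+1}/GL_n . \]
\end{unthm}

The first theorem is proved in Section \ref{main}. We reduce it to the uniqueness of certain minima, which has to be established uniformly up to the boundary of the cone of weights. In Section \ref{all} we show for complex $G$ that the gradients at these minima fill a dense part of a convex cone. This gives convexity for all $g$ in several cases, among them all quasi-affine spaces of rank two satisfying (R). Section \ref{class} contains the counterexamples and the proof of the second theorem.

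\section{The main result}\label{main}

Let $G$ be the group of real points of a connected reductive group $G_\C$. Let $H$ be the identity component of the real points of a connected algebraic subgroup $H_\C$ defined over $\R$. We assume that $G_\C/H_\C$ is quasi-affine and that $\g=\h+\p$, where $\p$ is the Lie algebra of $P$. Write $\g=\k+\s$ for the Cartan decomposition. We fix an invariant form $\langle\,,\rangle$ which is negative on $\k$ and positive on $\s=\k^\perp$, and identify $\a^*$ with $\a$.

The map $\mu|_P$ is a homomorphism and $H\cap P$ has finitely many components. Hence $\a_H$ is a subspace. Let $\a_H^\perp$ be its orthogonal complement in $\a$. The sets
\[ S(g)=\mu(gH) \]
are stable under $\a_H$, and we often regard them as subsets of $\a/\a_H$. Put $o=eP$ and $\cO=H.o\subseteq G/P$. Then $S(g)$ is the image of
\[ \Phi_g:g\cO\to\a/\a_H,\qquad \Phi_g(ghP)=\mu(gh). \]

Let $\mathcal L$ be the set of $\lambda\in\a^*$ for which there is a rational function $f_\lambda$ on $G$ with $f_\lambda(hp)=e^{\lambda(\mu(p))}$ for $h\in H$, $p\in P$. These $\lambda$ correspond to the algebraic characters of $P_\C$ that are positive on $P$ and trivial on $H_\C\cap P_\C$. Thus $\mathcal L$ is a lattice spanning $\a_H^\perp$, and each $f_\lambda$ is a unit on $H_\C P_\C$. By definition,
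\begin{equation}\label{basic}
e^{-\lambda(\Phi_g(kP))}=f_\lambda(g^{-1}k)\qquad(k\in K,\ kP\in g\cO).
\end{equation}
Let $\Lambda$ be the set of $\lambda\in\mathcal L$ for which $f_\lambda$ is regular. Such an $f_\lambda$ is an $MN$-fixed highest weight vector for right translation. So $\lambda$ is dominant, and $f_\lambda$ is right semi-invariant under $P_\alpha$ if $\lambda(\alpha^\vee)=0$. Let $C^*$ be the convex cone generated by $\Lambda$, let $\inn C^*$ be its interior in $\a_H^\perp$, and let $C\subseteq\a$ be the dual cone.

\begin{lemma}\label{weights}
\begin{enumerate}
\item $C^*$ is polyhedral and $\inn C^*\neq\emptyset$. For $\lambda\in\Lambda\cap\inn C^*$, the orbit $\cO$ is a connected component of $\{f_\lambda\ne0\}\subseteq G/P$.
\item If (R) holds, then $C=\a_H+\sum_{\alpha\ \mathrm{simple}}\R_+\alpha^\vee$.
\item Condition (R) holds for symmetric subgroups. It holds if $\a_H^\perp$ is spanned by elements of $\Lambda$ such that each simple coroot is nonzero on at most one of them. It passes from $H$ to larger subgroups.
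\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $G_\C/H_\C$ is quasi-affine, there is $\lambda_0\in\Lambda$ such that $f_{\lambda_0}$ vanishes exactly off $H_\C P_\C$ (see \cite[Section 3]{KKSS}). Let $D$ run through the irreducible components of its zero set. Then $\Lambda$ is cut out of $\mathcal L$ by the linear inequalities $\ord_D f_\lambda\ge0$. They are strict at $\lambda_0$, hence on $\inn C^*$. Finally, every real point of $H_\C P_\C/P_\C$ has an open $H$-orbit.

(2) Each $D$ fails to be right stable under some $P_{\alpha,\C}$. Then $DP_{\alpha,\C}$ is dense, so $D$ meets $H_\C P_{\alpha,\C}$. Let $\lambda\in\mathcal L$ with $\lambda(\alpha^\vee)=0$. By (R), a multiple of $\lambda$ defines a character of $P_{\alpha,\C}$ which is trivial on $H_\C\cap P_{\alpha,\C}$. So a power of $f_\lambda$ is a unit on $H_\C P_{\alpha,\C}$, and $\ord_Df_\lambda=0$. It follows that $\ord_Df_\lambda=c\lambda(\alpha^\vee)$ on $\mathcal L$, and $\lambda=\lambda_0$ shows $c>0$. Thus $C^*$ consists of all dominant elements of $\a_H^\perp$.

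(3) If $\lambda(\alpha^\vee)=0$, then $\lambda\circ\mu$ is a homomorphism on $P_\alpha$ with differential $\lambda$. Condition (R) says that $\lambda\perp\h\cap\p_\alpha$ for all such $\lambda\in\a_H^\perp$. In the symmetric case $\a_H^\perp=\a^{-\tau}$ is orthogonal to $\h$. In general the orthogonality holds for $\lambda\in\Lambda$ by the semi-invariance of $f_\lambda$, which gives the second assertion. For $\h'\supseteq\h$ one has $\h'\cap\p_\alpha=\h\cap\p_\alpha+\h'\cap\p$, which gives the third.
\end{proof}

By (\ref{basic}), each $\lambda\in C^*$ is bounded below on $S(g)$, so $S(g)$ lies in a translate of $C$. For $\lambda\in\inn C^*$ the function $\lambda\circ\Phi_g$ tends to $+\infty$ at the boundary of $g\cO$, locally uniformly in $\lambda$ and $g$. In particular, $S(g)$ and $S(g)+C$ are closed. We fix generators $\omega_1,\dots,\omega_\ell\in\Lambda$ of the cone $C^*$.

\begin{lemma}\label{criterion}
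Suppose each $\lambda\in\inn C^*$ attains its minimum on $S(g)\subseteq\a/\a_H$ at a single point. Then $S(g)+C$ is convex.
\end{lemma}
\begin{proof}
Work in $\a/\a_H$ and let $E$ be the closed convex hull of $S(g)+C$. Let $Y_0\in S(g)$ be the minimum point of $\lambda\in\inn C^*$. Since $\lambda$ grows linearly on $C$, for each $\epsilon>0$ there is $c$ with $|Y-Y_0|\le\epsilon+c\lambda(Y-Y_0)$ on $S(g)+C$. This inequality passes to $E$. So $Y_0$ is the only minimum point of $\lambda$ on $E$.

Given $Y\in E$, let $Y_n$ minimize the proper function $Y'\mapsto\sum_je^{n\omega_j(Y'-Y)}$ on $E$. Its differential at $Y_n$ lies in $\inn C^*$ and is minimized on $E$ at $Y_n$. Hence $Y_n\in S(g)$. Moreover, $\omega_j(Y_n-Y)\le(\log\ell)/n$ for all $j$. So $(Y_n)$ has a limit point $Y_\infty\in S(g)$, and $Y\in Y_\infty+C$.
\end{proof}

Next we recover $S(g)$ from $S(g)+C$. As in Kostant's original proof, we move along rank one subgroups. Call a simple root $\alpha$ \emph{compact} if the identity component $(H\cap P_\alpha)_0$ acts on the sphere $P_\alpha/P$ through a compact group.

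\begin{lemma}\label{moves}
Assume (R), and let $Y\in S(g)$.
\begin{enumerate}
\item If $\alpha$ is not compact, then $Y+\R_+\alpha^\vee\subseteq S(g)$.
\item If $\alpha$ is compact, then $\alpha(\a_H)=0$, and $S(g)$ contains the segment from $Y$ to $Y-(\alpha(Y)-c_\alpha)\alpha^\vee$. The constant $c_\alpha$ does not depend on $g$ or $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Changing $g$ within $KgH$, we may assume $g\in AN$ and $Y=\mu(g)$. Put $H'=(H\cap P_\alpha)_0$. By (R), the set $I=\mu(gH')$ is, modulo $\a_H$, an interval in $Y+\R\alpha^\vee$. All points of $\cO\cap P_\alpha/P$ have open $H'$-orbits in $P_\alpha/P$. So if $H'$ is not transitive on this sphere, then $H'.o$ accumulates at the boundary of $\cO$. In that case a dominant weight is unbounded above on $I$, and (1) follows.

Now let $H'$ be transitive, and let $J$ be its image in the isometry group of the rank one symmetric space with boundary $P_\alpha/P$. It fixes no boundary point, so it is reductive and has a totally geodesic orbit \cite{Mo}. The boundary of this orbit is $J$-stable, hence empty or everything. So $J$ is compact or the full connected isometry group.

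In the latter case, lift the Lie algebra of $J$ to a simple subalgebra of $\h\cap\p_\alpha$. All characters of $\p_\alpha$ vanish on it. The lift of $\alpha^\vee$ therefore lies in $\h\cap\p$ and has $\a$-component $\alpha^\vee$. Thus $\alpha^\vee\in\a_H$, and (1) is trivial.

If $J$ is compact, its orbits are the spheres around a fixed point. The function $\alpha\circ\mu$ on $P_\alpha$ is a multiple of a Busemann function. So $\alpha(I)$ is a compact interval whose midpoint $c_\alpha$ is the value at the fixed point. Also $\alpha\circ\mu$ is bounded on $(H\cap P)_0$, so $\alpha(\a_H)=0$. This proves (2).
\end{proof}

Conjugating $H$ by an element of $A$ only translates and relabels the sets $S(g)$. Under (R) we use this to arrange $c_\alpha=0$ for all compact $\alpha$. Let $W_c$ be the group generated by the reflections $s_\alpha$ in the compact simple roots, and put
\[ \Gamma=\a_H+\sum_{w\in W_c}\ \sum_{\alpha\ \text{simple, not compact}}\R_+\,w\alpha^\vee . \]

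\begin{lemma}\label{saturate}
Assume (R). Let $S\subseteq\a$ be closed and stable under $\a_H$, and let it contain, with each point $Y$, the rays and segments in Lemma \ref{moves}. Then $S=\bigcap_{w\in W_c}w(S+C)$.
\end{lemma}
\begin{proof}
Both sides are $W_c$-stable and $\subseteq$ is clear. It suffices to show that $Y\in S$ if $Y\in S+C$ and $\alpha(Y)\le0$ for all compact $\alpha$. By Lemma \ref{weights}(2) and the assumption on rays, $Y=Y_0+T$ with $Y_0\in S$ and $T=\sum t_\alpha\alpha^\vee$, where $t_\alpha\ge0$ and only compact $\alpha$ occur. Choose $\sum t_\alpha$ minimal. If $T\neq0$, then $\langle T,T\rangle>0$ yields an $\alpha$ with $t_\alpha>0$ and $\alpha(T)>0$. Hence $\alpha(Y_0)<0$, and $Y_0+\epsilon\alpha^\vee\in[Y_0,s_\alpha Y_0]\subseteq S$ for small $\epsilon>0$. This contradicts minimality.
\end{proof}

We now define $\Sigma$. Write $f_{\omega_j}(g)=\eta_j(gv_j)$, where $v_j$ is an $MN$-fixed highest weight vector of an irreducible representation and $\eta_j$ is an $H$-fixed functional. Choose an inner product for which $\|v_j\|=1$, $K$ acts orthogonally and $\s$ acts symmetrically. Decomposing $\eta_j$ into $\a$-weight vectors gives
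\begin{equation}\label{expand}
e^{\omega_j(X)}f_{\omega_j}(\exp(-X)g)=\langle gv_j,v_j\rangle+\sum_{\sigma\in\Sigma}e^{\sigma(X)}f_{j,\sigma}(g).
\end{equation}
Here the $f_{j,\sigma}$ are regular functions, and $\Sigma$ is the finite set of nonzero sums of positive roots that occur for some $j$.

The main step is the next lemma. Its point is that $R$ does not depend on $\lambda$, although the minimum may degenerate as $\lambda$ approaches the boundary of $C^*$.

\begin{lemma}\label{unique}
For each compact $\Omega\subseteq G$ there is $R$ such that the hypothesis of Lemma \ref{criterion} holds for $g=x\exp X$ whenever $x\in\Omega$ and $\sigma(X)\le-R$ for all $\sigma\in\Sigma$.
\end{lemma}
\begin{proof}
Suppose not. Then there are $g_n=x_n\exp X_n$ with $\sigma(X_n)\to-\infty$ for all $\sigma$, and $\lambda_n=\sum_jm_{j,n}\omega_j$ with $m_{j,n}>0$, such that $\lambda_n$ has two minimum points on $S(g_n)$. After passing to a subsequence and renumbering, $m_{1,n}\ge\dots\ge m_{\ell,n}$. Since $S(kg)=S(g)$, we may assume $x_n=b_n\bar n_n$ with bounded $b_n\in A$ and $\bar n_n\in\bar N$, where $\bar N$ is opposite to $N$.

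Let $P_j$ be the stabilizer of $\R v_j$. By (\ref{expand}),
\[ u_{j,n}(k):=e^{\omega_j(X_n+\log b_n)}f_{\omega_j}(g_n^{-1}k)\ \longrightarrow\ u_j(k):=1-\tfrac12\|kv_j-v_j\|^2 \]
in $C^\infty(G/P_j)$. The $u_j$ are positive on $\bar N.o$. So by Lemma \ref{weights}(1) and (\ref{expand}), $\exp(X_n)\cO$ eventually contains any given compact subset of $\bar N.o$. The same then holds for $g_n\cO$. On $g_n\cO$ the function $\lambda_n\circ\Phi_{g_n}$ differs by a constant from
\[ \psi_n=\sum_jm_{j,n}\psi_{j,n},\qquad \psi_{j,n}=-\log u_{j,n}, \]
and $\psi_{j,n}\ge-\epsilon_n$ with $\epsilon_n\to0$.

Put $F_i=G/(P_1\cap\dots\cap P_i)$, with $F_0$ a point, and let $\pi_i:G/P\to F_i$ be the projection. Let $p_n$ be any minimum point of $\psi_n$. We show by induction on $i$ that $\pi_i(p_n)\to\pi_i(o)$. Given this for $i-1$, choose $p'_n\to o$ with $\pi_{i-1}(p'_n)=\pi_{i-1}(p_n)$. Then $p_n'\in g_n\cO$ for large $n$. In the inequality $\psi_n(p_n)\le\psi_n(p_n')$ the terms with $j<i$ cancel. Dividing by $m_{i,n}$ we obtain
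\[ -\epsilon_n\le\psi_{i,n}(p_n)\le\ell\epsilon_n+\sum_{j\ge i}|\psi_{j,n}(p'_n)|\longrightarrow0 . \]
So $u_i(p_n)\to1$, and the image of $p_n$ in $G/P_i$ tends to the base point. As $F_i$ embeds in $F_{i-1}\times G/P_i$, the induction is complete.

Choose coordinates $y=(y_1,\dots,y_\ell)$ on $F_\ell$, centered at $\pi_\ell(o)$, such that $y_{\le i}=(y_1,\dots,y_i)$ are coordinates on $F_i$. Some blocks $y_i$ may be empty. The Hessian $q_j$ of $-\log u_j$ at $0$ is positive semidefinite, and $q_1+\dots+q_i$ is definite on the tangent space of $F_i$. So $(q_1+\dots+q_i)(y)\ge c|y_{\le i}|^2$ for some $c>0$. Summation by parts gives
\[ \sum_jm_{j,n}q_j(y)\ge c\sum_jm_{j,n}|y_j|^2 . \]
The function $\psi_{j,n}$ depends only on $y_{\le j}$. Hence, on a fixed small ball and for large $n$, its Hessian is at least $q_j(y)-\frac{c}{2\ell}|y_{\le j}|^2$. Since
\[ \sum_jm_{j,n}|y_{\le j}|^2\le\ell\sum_jm_{j,n}|y_j|^2, \]
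$\psi_n$ is strictly convex on this ball. Therefore, for large $n$, all minimum points of $\psi_n$ have the same image in $F_\ell$, and thus the same image under $\Phi_{g_n}$. This is a contradiction.
\end{proof}

\begin{theorem}\label{global}
Let $\Omega\subseteq G$ be compact. There is $R$ such that the following holds for all $g=x\exp X$ with $x\in\Omega$ and $\sigma(X)\le-R$ for all $\sigma\in\Sigma$.
\begin{enumerate}
\item The set $\mu(gH)+C$ is closed and convex.
\item If (R) holds, then $\mu(gH)$ is closed and convex.
\end{enumerate}
Moreover, under (R) there is a constant $c$ such that for all $X\in\cV$
\[ \conv(W_c.X)+\Gamma\ \subseteq\ \mu(\exp(X)H), \]
and the Hausdorff distance of these two sets is at most $c\sum_{\sigma\in\Sigma}e^{\sigma(X)}$.
\end{theorem}
\begin{proof}
Part (1) follows from Lemmas \ref{criterion} and \ref{unique}. Part (2) then follows from Lemmas \ref{moves} and \ref{saturate}.

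Let $X\in\cV$ and $\epsilon(X)=\sum_\sigma e^{\sigma(X)}$. The set $S(\exp X)$ contains $X$ and is $W_c$-stable. By (\ref{basic}) and (\ref{expand}) its points $Y$ satisfy
\begin{equation}\label{ineq}
\omega_j(wY)\ge\omega_j(X)-c'\epsilon(X)\qquad(w\in W_c,\ 1\le j\le\ell).
\end{equation}
Apply this to $tX$ in place of $X$, with $Y=tX$ and $w=s_\alpha$, and let $t\to\infty$. Since $\alpha^\vee\notin\a_H$ for compact $\alpha$, we find $\alpha(X)\le0$ for these $\alpha$. So $\Pi=\conv(W_c.X)+\Gamma$ satisfies $\Pi+C=X+C$. Lemma \ref{saturate}, applied to $\Pi$ and to $S(\exp X)$, gives
\[ \Pi=\bigcap_{w\in W_c}w(X+C)\subseteq S(\exp X). \]
In particular, $\Pi$ is defined by (\ref{ineq}) without the error term. The distance to a nonempty polyhedron is bounded by a constant times the largest violation of its inequalities, and the constant depends only on their linear parts \cite{Ho}. This proves the last assertion.
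\end{proof}

\begin{remark}
The cone $\cV$ contains the negative Weyl chamber. If the base point is adapted in the sense of \cite{KS}, it is the compression cone of \cite{KKSS}. For complex $G$ the polar decomposition then reads $G=\Omega\exp(\cV)H$, so Theorem \ref{global} covers all cosets outside a bounded neighborhood of the walls. A real $H$ may have several open orbits on $G/P$. The theorem treats each of them only along its own compression cone, and so it does not contain all of van den Ban's theorem.
\end{remark}

\begin{remark}\label{example}
The space $GL_n(\C)/GL_{n-1}(\C)$ consists of the pairs $v,w\in\C^n$ with Hermitian product $\langle v,w\rangle=1$. If $gH=(v,w)$, then in suitable affine coordinates
\[ \Phi_g(kP)=(-\log|\langle v,ke_n\rangle|,\ -\log|\langle w,ke_1\rangle|). \]
For $n=2$ both coordinates are bounded below and unbounded above, but their minimum is bounded. So $S(g)$ is never convex, and (R) cannot be omitted in Theorem \ref{global}(2).

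For $n\ge3$, (R) holds by Lemma \ref{weights}(3). Let $\vartheta<\pi/2$ be the angle between $\C v$ and $\C w$. By the triangle inequality in projective space and Lemma \ref{moves}, $S(g)$ is a translate of
\[ \{(-\log\cos\theta_1,-\log\cos\theta_2):\ 0\le\theta_i<\pi/2,\ \theta_1+\theta_2\ge\pi/2-\vartheta\}. \]
The boundary of this set contains a strictly convex arc.
\end{remark}

\section{Applications to complex groups}

In this section $G$ and $H$ are connected complex groups, regarded as real groups, and (R) is assumed. Then $\s=i\k$, the orbit $\cO$ is dense, and there are no compact roots. So $S(g)=S(g)+C$. The rank of $G/H$ is $\dim\a/\a_H$. We fix a vector $z_0$ with stabilizer $H$ in a rational $G$-module with a $K$-invariant Hermitian norm.

\subsection{Convexity for all cosets}\label{all}

Write $\xi\in\s$ as $\xi=\Ad(k)\xi^+$ with $k\in K$ and $\xi^+\in\a$ dominant. Let $P_\xi\supseteq kPk^{-1}$ be the parabolic subgroup defined by $\xi$, and put
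\[ b_\xi(y)=\langle\xi^+,\mu(yk)\rangle . \]
This is a multiple of a Busemann function on $K\backslash G$. We use the following standard facts (cf.\ \cite{DKV}). The function $b_\xi$ is geodesically convex, has differential $\xi$ at $e$, and is a homomorphism on $P_\xi$. For $Y\in\s$, the function $t\mapsto b_\xi(\exp tY)$ is affine near $0$ only if $[Y,\xi]=0$. If $gh\in kAN$ and $\xi=\Ad(k)\lambda$ with $\lambda$ dominant, then
\begin{equation}\label{cocycle}
\lambda(\mu(ygh))=b_\xi(y)+\lambda(\mu(gh))\qquad(y\in G).
\end{equation}

Fix $g$. Put $H_g=gHg^{-1}$ and $\nu=\s\cap\h_g^\perp$. For $\lambda\in\inn C^*$ let
\[ \cM_\lambda=\cM_\lambda(g)=\{\Ad(k)\lambda:\ kP\in g\cO\text{ minimizes }\lambda\circ\Phi_g\}. \]
By (\ref{cocycle}), $\cM_\lambda\subseteq\nu$. The parabolic subgroup $Q=P_\lambda$ is the same for all $\lambda\in\inn C^*$. All $f_{\omega_j}$ are $Q$-semi-invariant. So $g\cO$ is a union of fibers of $G/P\to G/Q$, and $\Phi_g$ is constant on these fibers. By Lemma \ref{criterion}, $S(g)$ is convex if every $\cM_\lambda$ is a single point.

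The following observation is familiar from the local structure theorem \cite{Kn}. If $gh=kan$ and $\xi=\Ad(k)\lambda\in\cM_\lambda$, then
\begin{equation}\label{flat}
\Ad(gh)^{-1}\xi=\Ad(n^{-1})\lambda\in(\lambda+\n)\cap\h^\perp .
\end{equation}
The set on the right is a single point, because $\n\cap\h^\perp=(\p+\h)^\perp=0$. In particular, all elements of $\cM_\lambda$ are conjugate under $H_g$.

Let $\cD\subseteq K\backslash G$ be the closed geodesically convex hull of $KH_g$. Define the convex cone
\[ \cN=\{\xi\in\s:\ \langle\xi,Y\rangle\ge0\text{ for all }Y\in\s\text{ with }K\exp Y\in\cD\}. \]
By convexity of $b_\xi$, we have $\xi\in\cN$ if and only if $b_\xi\ge0$ on $\cD$. Hence $\cN\subseteq\nu$. Finally, put $d=\dim G/Q$ and consider the Zariski open set
\[ \nu'=\{\xi\in\nu:\ \dim[\h_g,\xi]\ge d\}. \]

\begin{lemma}\label{cone}
\begin{enumerate}
\item $\cN\cap\nu'=\bigcup_{\lambda\in\inn C^*}\cM_\lambda$, and $\dim[\h_g,\xi]\le d$ for all $\xi\in\cN$.
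\item If $\cM_\lambda$ meets the interior of $\cN$ in $\nu$, then $\cM_\lambda$ is a single orbit of $K\cap H_g$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show $\cM_\lambda\subseteq\cN$. Let $m_\lambda(y)$ be the minimum of $\lambda$ on $S(yg)$. For $\lambda\in\Lambda\cap\inn C^*$, the function $\log f_\lambda$ is pluriharmonic on $HP$ and tends to $-\infty$ at the boundary. So it is plurisubharmonic on $G$. For $Y\in\s$ the function
\[ \C\ni\zeta\longmapsto\max_{k\in K}\ \log f_\lambda(g^{-1}y^{-1}\exp(-\zeta Y)k) \]
is therefore subharmonic. It depends only on $\re\zeta$, so it is convex (cf.\ \cite{AL}). By (\ref{basic}) this means that $m_\lambda$ is geodesically concave. By homogeneity and continuity the same holds for all $\lambda\in\inn C^*$. As $m_\lambda$ is constant on $KH_g$, we get $m_\lambda\ge m_\lambda(e)$ on $\cD$. For $\xi\in\cM_\lambda$, (\ref{cocycle}) gives $b_\xi\ge m_\lambda-m_\lambda(e)$. So $\xi\in\cN$.

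Next let $\xi\in\cN$, and let $y=k'\exp Y\in H_g$ with $k'\in K$, $Y\in\s$ and $b_\xi(y)=0$. The convex function $b_\xi(\exp tY)$ is nonnegative on $[0,1]$ and vanishes at both ends. So it vanishes identically, and
\begin{equation}\label{face}
\langle\xi,Y\rangle=0,\qquad[Y,\xi]=0 .
\end{equation}
This applies to every $y\in H_g\cap P_\xi$. For such $y$ we get $k'\in K\cap P_\xi$, so $y$ centralizes $\xi$. Consequently,
\begin{equation}\label{dim}
\dim H_gP_\xi/P_\xi=\dim[\h_g,\xi]\qquad(\xi\in\cN).
\end{equation}
In particular, $\cM_\lambda\subseteq\nu'$.

If $\xi=\Ad(k)\xi^+\in\nu$ and $kP\in g\cO$, then $\xi^+$ is orthogonal to a $P$-conjugate of $\h\cap\p$, and so $\xi^+\in\a_H^\perp$. This applies to all $\xi\in\nu$ near a point of $\cM_\lambda$. For these $\xi$ we obtain $\xi^+\in\inn C^*$, so $\ad\xi$ has rank $2d$. Thus $2d$ is the generic rank on $\nu$, and $\dim G/P_\xi\le d$ for all $\xi\in\nu$. With (\ref{dim}) this gives the inequality in (1).

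Now let $\xi\in\cN\cap\nu'$. By (\ref{dim}), $H_gP_\xi$ is open and $\dim G/P_\xi=d$. Since $g\cO$ is dense, we can choose $k$ with $kP\in g\cO$. Then $\xi^+\in\a_H^\perp$, so $\xi^+\in C^*$ by Lemma \ref{weights}(2). It is an interior point, because $P_{\xi^+}=Q$. By (\ref{cocycle}), $\xi\in\cM_{\xi^+}$. This proves (1).

For (2) let $\xi=\Ad(k)\lambda\in\cM_\lambda$ be interior to $\cN$. Any other minimum point is $ykP$ with $y=k'\exp Y\in H_g$ and $b_\xi(y)=0$. The linear form $\langle\cdot,Y\rangle$ is nonnegative on $\cN$ and vanishes at $\xi$ by (\ref{face}). So $Y\in\nu^\perp=\k+\h_g$. Hence the convex function $\|\exp(tY)gz_0\|^2$ has derivative zero at $t=0$. It has the same value at $t=0$ and $t=1$, so it is constant. This forces $Y\in\h_g$, and then $k'\in K\cap H_g$. Since $[Y,\xi]=0$, the element of $\cM_\lambda$ defined by $ykP$ is $\Ad(k')\xi$.
\end{proof}

\begin{theorem}\label{allg}
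The set $\mu(gH)$ is convex for all $g\in G$ in each of the following cases.
\begin{enumerate}
\item $G/H$ has rank at most two.
\item $G$ is simple and $H=[L,L]$, where $L$ is a Levi subgroup of a parabolic subgroup with abelian unipotent radical.
\end{enumerate}
\end{theorem}
\begin{proof}
The closed set $S(g)$ depends continuously on $g$ in the Hausdorff distance. So we may assume that $KgH$ is a principal $K$-orbit in $G/H$. Then $K\cap H_g$ acts trivially on the conormal space $\nu$, and $\dim\nu$ equals the rank of $G/H$ (see \cite{Br}). The map $\xi\mapsto\xi^+$ is Lipschitz and the image of $\cN$ contains $\inn C^*$. So $\cN$ has nonempty interior in $\nu$. By Lemma \ref{cone},
\begin{equation}\label{inj}
\xi\mapsto\xi^+\ \text{maps $\cN$ into $C^*$ and is injective on }\nu'\cap\inn\cN .
\end{equation}
We have to show that each $\cM_\lambda$ is a single point.

(1) If the rank is at most one, $S(g)$ is convex because it is connected. If $C^*=\a_H^\perp$, then $\Phi_g$ is constant. In the remaining case the unit vectors of $C^*$ form an interval. Suppose $|\lambda|=1$ and $\cM_\lambda$ contains two points. Join them by an arc of unit vectors whose inner points lie in $\inn\cN$. Its image under $\xi\mapsto\xi^+$ is a loop in an interval. By (\ref{inj}) this loop is injective outside a finite set, which is impossible.

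(2) We use the structure theory of Hermitian symmetric pairs \cite{He,Mr}. We may assume that $L$ is stable under the Cartan involution. Let $\q=\l^\perp$, and let $Z\in\s$ be the central element of $\l$ with eigenvalues $\pm1$ on $\q$. There are commuting $\mathfrak{sl}_2$-triples $(E_j,T_j,F_j)$, $1\le j\le r$, with $[Z,E_j]=E_j$ and $F_j=E_j^*$, such that the $E_j+F_j$ span a maximal abelian subspace $\mathfrak b$ of $\s\cap\q$. One has $G=K\exp(\mathfrak b)L$. The Weyl group of $\mathfrak b$ consists of the signed permutations, and it is realized in $K\cap L$. The rank of $G/L$ is $r$, so that of $G/H$ is at most $r+1$.

As $L$ normalizes $H$, we may assume $H_g=aHa^{-1}$ with $a=\exp\sum x_j(E_j+F_j)$. Put $Z_0=Z-\frac12\sum T_j$ and $c_j=(2\cosh2x_j)^{-1}$. For $(s,t)\in\R\times\R^r$ let
\[ \xi=sZ_0+\sum_j\big(t_j(E_j+F_j)+sc_jT_j\big),\qquad\rho_j=(t_j^2+s^2c_j^2)^{1/2}. \]
Since $Z_0$ commutes with the triples, a computation in $\mathfrak{sl}_2$ gives
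\begin{equation}\label{herm}
\Ad(a^{-1})\xi=sZ+\sum_j(u_jE_j+v_jF_j),\qquad u_jv_j=\rho_j^2-s^2/4 .
\end{equation}
So these $\xi$ lie in $\nu$, and by dimension they exhaust it.

The element $\xi$ is $K$-conjugate to $sZ_0+\sum\rho_j(E_j+F_j)$. Hence $\xi^+$ depends only on $s$ and the multiset $\{\rho_j\}$. It is unchanged under $t_j\mapsto-t_j$, so by (\ref{inj}) no $t_j$ vanishes on $\inn\cN$. There $(s,\rho)$ are coordinates, and $\xi^+$ is unchanged under interchanging $\rho_i$ and $\rho_j$. So no $\rho_i-\rho_j$ with $i\neq j$ vanishes on $\inn\cN$ either. As $\cN$ is convex, none of these functions changes sign on $\cN$. Therefore an element of $\cN$ is determined by $s$ and the multiset $\{\rho_j\}$.

Two elements of $\cM_\lambda$ are $H_g$-conjugate by (\ref{flat}). In (\ref{herm}) they thus have the same $s$ and $L$-conjugate components in $\q$. By Chevalley's restriction theorem for symmetric pairs, the symmetric polynomials in the $u_jv_j$ extend to $L$-invariants on $\q$. So the multisets $\{\rho_j\}$ agree, and the two elements are equal.
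\end{proof}

\subsection{Simple groups}\label{class}

We now construct cosets whose projection is not convex. We begin with a converse of Lemma \ref{criterion}.

\begin{lemma}\label{converse}
Suppose $Q=P$ and $S(g)$ is convex. Then each $\cM_\lambda(g)$ is a single orbit of $K\cap H_g$.
\end{lemma}
\begin{proof}
Since $\lambda$ is regular, (\ref{flat}) shows that all $gh$ minimizing $\lambda\circ\mu$ have the same $N$-component $n$. Let $gh_i=k_i\exp(Y_i)n$, $i=0,1$, be two of them. Every $Y\in[Y_0,Y_1]$ lies in $S(g)$ and minimizes $\lambda$. So $\exp(Y)n\in KgH$, and $\|\exp(Y)nz_0\|^2$ is constant on the segment. Decomposing $nz_0$ into weight vectors, we see that $\exp(Y)nz_0$ is constant there as well. Hence $k_1k_0^{-1}$ fixes $gz_0$.
\end{proof}

In the next lemma $H$ is stable under the Cartan involution, $K_H=K\cap H$, and $\nu,\nu'$ refer to $g=e$.

\begin{lemma}\label{linear}
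Suppose $Q=P$. Let $x\in\nu$, and let $\xi_c$, $c_0\le c\le c_1$, be a path in $\nu'$. Let $L_c$ be the set of minimum points of $\langle\cdot,x\rangle$ on $\Ad(K_H)\xi_c$. Suppose there is a continuous function $\varphi:\nu\to\R$, invariant under the stabilizer $K_x$ of $x$ in $K_H$, which is negative on $L_{c_0}$, positive on $L_{c_1}$, and has no zero on any $L_c$. Then $S(\exp tx)$ is not convex for small $t>0$.
\end{lemma}
\begin{proof}
The orbit $KH\subseteq K\backslash G$ is totally geodesic, so $\cN=\nu$ for $g=e$. By Lemma \ref{cone}, $\lambda_c=\xi_c^+$ lies in $\inn C^*$ and $\cM_{\lambda_c}(e)=\Ad(K_H)\xi_c$.

For $h\in H\cap kAN$ put $\zeta_c(h)=\Ad(k)\lambda_c$. By (\ref{cocycle}),
\[ \lambda_c(\mu(\exp(tx)h))=\lambda_c(\mu(h))+t\langle\zeta_c(h),x\rangle+O(t^2), \]
uniformly in $c$ and $h$. Let $h$ minimize the left hand side. The corresponding element of $\cM_{\lambda_c}(\exp tx)$ is $\zeta_c(h)+O(t)$. Comparison with a minimum point for $t=0$ that belongs to $L_c$ gives
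\[ 0\le\lambda_c(\mu(h))-\min_H\lambda_c\circ\mu\le t\Big(\min_{\Ad(K_H)\xi_c}\langle\cdot,x\rangle-\langle\zeta_c(h),x\rangle\Big)+O(t^2). \]
By properness, every limit of elements of $\cM_{\lambda_{c'}}(\exp tx)$, for $c'\to c$ and $t\downarrow0$, therefore lies in $L_c$.

Extend $\varphi$ to $\s$ by orthogonal projection and fix a small $t>0$. Then $\varphi$ has no zero on any $\cM_{\lambda_c}(\exp tx)$, and it is negative there for $c=c_0$ and positive for $c=c_1$. The set of $c$ for which it takes a negative value is closed, and likewise for positive values. So for some $c$ it takes both signs. By Mostow's decomposition $G/H\cong K\times_{K_H}\nu$ \cite{Mo}, the stabilizer of $\exp(tx)H$ in $K$ is $K_x$. Now apply Lemma \ref{converse}.
\end{proof}

The jump required in Lemma \ref{linear} comes from the compact group $Sp(m+1)$ of unitary quaternionic matrices $k=(k_{ij})_{0\le i,j\le m}$.

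\begin{lemma}\label{jump}
Let $m\ge3$ and $a_1>\dots>a_m>0$. For $c>0$ consider
\[ F_c(k)=\sum_{i,j\ge1}\frac{a_i}{a_j}|k_{ij}|^2-c\re k_{00}\qquad(k\in Sp(m+1)). \]
There is $r_1<1$ such that every minimum point of every $F_c$ satisfies $|k_{00}|\le r_1$ or $|k_{00}|=1$. The first case holds for small $c$, the second for large $c$.
\end{lemma}
\begin{proof}
Let $k'=(k_{ij})_{i,j\ge1}$, $r=|k_{00}|$ and $\Delta=\diag(\sqrt{a_i})$. The sum in $F_c$ is $\|\Delta k'\Delta^{-1}\|^2$. The singular values of $k'$ are $1,\dots,1,r$, so those of $\Delta k'\Delta^{-1}$ have product $r$. The inequality of arithmetic and geometric means gives
\[ F_c(k)\ge mr^{2/m}-cr . \]
We claim that equality is attained for every $r$ in an interval $[r_1,1]$. Put $\tau=r^{2/m}$. For $r$ near $1$ the numbers $\tau a_i$ interlace the $a_i$. By the converse of the interlacing theorem there are $y\in\R^m$ and $u\in O(m)$ with $\Delta^2-yy^T=\tau u\Delta^2u^T$. Put $k'=\sqrt\tau\,\Delta^{-1}u\Delta$. Then the rows of $(\Delta^{-1}y,\,k')$ are orthonormal. Complete them to an orthogonal matrix $k$ with $k_{00}\ge0$. Then $k_{00}=|\det k'|=r$ and $\|\Delta k'\Delta^{-1}\|^2=m\tau$, as claimed.

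Since $m\ge3$, the function $mr^{2/m}-cr$ is strictly concave. So no minimum point has $r_1<r<1$. For small $c$ the value at $r_1$ is below the value at $1$. For large $c$ the minimum points have $r$ close to $1$.
\end{proof}

The spaces in the next theorem satisfy (R), as we recall in the proof of Corollary \ref{simple}.

\begin{theorem}\label{counter}
Let $G/H$ be $SL_{2n+1}/Sp_{2n}$ or $SL_{2n+1}/(\C^*\!\cdot Sp_{2n})$ with $n\ge4$, or $SO_{2n+1}/GL_n$ with $n\ge8$. Then $\mu(gH)$ is not convex for some $g\in G$.
\end{theorem}
\begin{proof}
We use the standard embeddings and choose $P$ such that $HP$ is open. Identify $\mathbb H^{m+1}$ with $\C^{2m+2}$. Let $e_0$ be the first basis vector, and write $w_0$ for the component of a vector $w$ in the quaternionic line through $e_0$. Consider the quaternionic matrices
\[ \sA=\diag(0,a_1,\dots,a_m),\qquad\sB=\diag(0,a_1^{-1},\dots,a_m^{-1}). \]
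With traces taken over $\C$,
\begin{equation}\label{F}
2F_c(k)=\tr(\sA k\sB k^*)-2c\re\langle ke_0,e_0\rangle .
\end{equation}
Fix $r_1<r_0<1$, a small $c_0>0$ and a large $c_1$. In both cases below, the elements of $\nu$ are pairs whose second entry is a vector $w$. We use $\varphi=|w_0|-r_0|w|$.

(a) Let $H=\C^*\!\cdot Sp_{2n}$ and $n=m+1$. Then $\nu$ consists of the matrices $\left(\begin{smallmatrix}B&w\\w^*&0\end{smallmatrix}\right)$ with $B$ quaternionic Hermitian of trace zero and $w\in\C^{2n}$. Take $x=(\sA_0,-e_0)$ and $\xi_c=(\sB_0,ce_0)$, where $\sA_0,\sB_0$ are the traceless parts. The $K_H$-orbit of $\xi_c$ equals its $Sp(n)$-orbit, and $\langle\Ad(k)\xi_c,x\rangle$ equals (\ref{F}) up to a constant. By Lemma \ref{jump}, $\varphi$ has the properties required in Lemma \ref{linear}.

These properties persist if we add to $ce_0$ a small fixed vector all of whose quaternionic components are nonzero. Then $\xi_c$ has trivial stabilizer in $Sp(n)$. So $\dim[\h,\xi_c]\ge\dim Sp_{2n}=\dim G/P$. By Lemma \ref{cone}(1), $Q=P$ and $\xi_c\in\nu'$. Thus Lemma \ref{linear} applies.

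The sets $S(g)$ for $\C^*\!\cdot Sp_{2n}$ arise from those for $Sp_{2n}$ by adding a subspace. This settles $H=Sp_{2n}$ as well.

(b) Let $H=GL_n$, with $n=2m+2$ or $n=2m+3$. Then $\nu$ consists of pairs $(\beta,w)$ of a skew-symmetric complex matrix and a vector in $\C^n$. The group $K_H=U(n)$ acts by $(k\beta k^T,kw)$. After rescaling, the inner product is $\re\tr(\beta_1^*\beta_2)+2\re\langle w_1,w_2\rangle$.

Let $J$ be the real matrix defining the quaternionic structure, and put $\tilde u=J\bar uJ^{-1}$. Then $Sp(m+1)$ consists of the unitary $u$ with $u=\tilde u$. For large $R$ take
\[ x=(-(R-\sA)J,\,-e_0),\qquad\xi_c=((R+\sB)J,\,ce_0), \]
padded with zeros if $n$ is odd. Let $u$ be the upper left block of size $2m+2$ of $k\in U(n)$, and put $\delta=\tr(1-uu^*)\ge0$. The first components contribute $-\re\tr((R-\sA)u(R+\sB)\tilde u^*)$ to $\langle\Ad(k)\xi_c,x\rangle$. So, up to a constant, $\langle\Ad(k)\xi_c,x\rangle$ equals
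\begin{multline*}
\tr(\sA u\sB u^*)-2c\re\langle ue_0,e_0\rangle\\
+\tfrac12\big\|(R-\sA)^{1/2}(u-\tilde u)(R+\sB)^{1/2}\big\|^2+(R^2+O(R))\,\delta .
\end{multline*}
For large $R$ the second line is nonnegative. It vanishes for $u\in Sp(m+1)$ and tends to infinity with $R$, locally uniformly, elsewhere. Hence, as $R\to\infty$ and $c'\to c$, the blocks $u$ of the minimum points for $c'$ accumulate only at minimum points of $F_c$. So $\varphi$ has the required properties for large $R$.

Finally, add to $ce_0$ a small fixed vector with all coordinates nonzero. The stabilizer of $(R+\sB)J$ in $U(n)$ is $SU(2)^{m+1}$, times $U(1)$ if $n$ is odd. So $\xi_c$ now has trivial stabilizer. Since $\dim GL_n=\dim G/P$, we conclude as in (a).
\end{proof}

\begin{cor}\label{simple}
Let $G$ be a complex simple group of rank at least eight, and let $H$ be any connected reductive subgroup with $HP$ open. Then (R) holds. The sets $\mu(gH)$ are convex for all $g\in G$ if and only if $G/H$ is not locally isomorphic to one of the spaces in Theorem \ref{counter}.
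\end{cor}
\begin{proof}
Both assertions depend only on the Lie algebras. They are unchanged if $H$ is conjugated by an element of $P$. If $H$ is symmetric, they follow from Lemma \ref{weights}(3) and van den Ban's theorem. Otherwise, by Kr\"amer's classification \cite{Kr}, the pair is $(SL_{2n+1},\C^*\!\cdot Sp_{2n})$ or one of the following. The last column lists, up to positive multiples, generators of the monoid of spherical weights in terms of the fundamental weights $\varpi_i$.
\[
\begin{array}{lll}
SL_{p+q}&SL_p\times SL_q\ (p<q)&\varpi_i+\varpi_{p+q-i}\ (i<p),\ \varpi_p,\ \varpi_q\\
SO_{4n+2}&SL_{2n+1}&\varpi_2,\varpi_4,\dots,\varpi_{2n},\ \varpi_{2n+1}\\
Sp_{2n}&\C^*\times Sp_{2n-2}&\varpi_1,\ \varpi_2\\
SL_{2n+1}&Sp_{2n}&\varpi_1,\dots,\varpi_{2n}\\
SO_{2n+1}&GL_n&\varpi_1,\dots,\varpi_n
\end{array}
\]
So (R) holds in all cases by Lemma \ref{weights}(3). The first two rows fall under Theorem \ref{allg}(2) and the third under Theorem \ref{allg}(1). The members of the remaining three series for which $G$ has rank at least eight are exactly the spaces in Theorem \ref{counter}.
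\end{proof}

\begin{remark}
In smaller rank, van den Ban's theorem and Theorem \ref{allg} give convexity for all $g$ for every pair in Kr\"amer's list except eleven. These are the members of the three series with $G=SL_5$, $SL_7$ or $SO_7,\dots,SO_{15}$, together with $SO_8/G_2$ and $SO_{10}/(Spin_7\times SO_2)$. We have not decided these cases.
\end{remark}

\end{document}
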